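\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{paralist}
\usepackage{hyperref}

\spnewtheorem{fact}{Fact}{\bfseries}{\itshape}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill$\qed$\doendproof}

\DeclareMathOperator{\flex}{flex}
\DeclareMathOperator{\rot}{rot}
\newcommand{\Tf}{T_{\mathrm{flow}}}

\title{A Short Proof for Orthogonal Graph Drawing with Few Inflexible Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}

\pagestyle{headings}
\maketitle

\begin{abstract}
  Given a planar graph of maximum degree~4 and a bound $\flex(e)$ for
  each edge~$e$, the problem \textsc{FlexDraw} asks for a planar
  orthogonal drawing in which no edge has more bends than its bound.
  Bläsius, Lehmann and Rutter showed that this NP-hard problem can be
  solved in $O(2^k\cdot n\cdot \Tf(n))$ time.  Here $k$ counts the
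  edges with bound~0 that are incident to a vertex of degree~4, and
  $\Tf(n)$ is the cost of one maximum flow computation in a planar
  network with several sources and sinks.

  We give a short proof of this theorem.  Its core is a reachability
  argument on the ends of the edges: either a subgraph can be unwound
  by a quarter turn, or a single path certifies that it is hardly
  wound at all.  The proof also shows that an edge with only one
  endpoint of degree~4 needs to contribute only $1/2$ to the exponent.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

A graph has a planar orthogonal drawing if and only if it is
\emph{4-planar}, i.e., planar with maximum degree at most~4.  An
instance of \textsc{FlexDraw} is a 4-planar graph $G$ with $n$
vertices, together with a \emph{flexibility} $\flex(e)\in\mathbb N_0$
for each edge.  The question is whether $G$ has a planar orthogonal
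drawing, with any embedding, that has at most $\flex(e)$ bends on every
edge $e$.  An edge is \emph{inflexible} if its flexibility is~0, and
\emph{critical} if in addition it has an endpoint of degree~4.  An
instance with exactly $k$ critical edges is \emph{$k$-critical}.

For a fixed embedding, the problem reduces to a flow computation by the
work of Tamassia~\cite{t87}.  For a variable embedding, Garg and
Tamassia~\cite{gt01} prove NP-hardness when all edges are inflexible.
Di~Battista et al.~\cite{dlv98} minimize bends in polynomial time for
series-parallel graphs and for maximum degree~3.  Bläsius et
al.~\cite{bkrw14} solve \textsc{FlexDraw} in polynomial time when no
edge is inflexible, and Bläsius, Rutter and Wagner~\cite{brw16} extend
this to convex bend costs.  Bläsius, Lehmann and Rutter~\cite{blr16}
solve $k$-critical instances in $O(2^k\cdot n\cdot\Tf(n))$ time.  We
know of no other proof of their theorem.

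Further parameterized algorithms concern the total number of bends.
Their parameter is the number of degree-4 vertices~\cite{dl98}, or the
number of bends plus the number of vertices of degree at
most~2~\cite{ddlmo23}.  Recently, Ortali~\cite{o26} bounded the number
of pieces of the spirality sets of series-parallel graphs, and obtained
a linear-time FPT-algorithm for drawing these graphs without bends.

\paragraph{Contribution \& Outline.}

We give a simpler proof of the theorem of Bläsius, Lehmann and Rutter.
The plan of the algorithm is theirs.  It computes bottom-up in the
SPQR-tree how far each subgraph can be wound, stores the answer as a
few intervals, and solves a flow problem for each combination of
intervals.  We describe this in Section~\ref{sec:general}, after the
preliminaries in Section~\ref{sec:preliminaries}.

The difficulty is to show that there are only few intervals.
In~\cite{blr16} this takes five lemmas (Lemmas~5--9 of the arXiv
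version).  They construct a cycle in the dual graph by induction,
distinguish three kinds of edges, treat one configuration of the poles
separately, and translate between rotations and a ``gap'' in the
possible numbers of bends.  In Section~\ref{sec:sets} we replace all of
this by one reachability argument and one sum along a path.  The
argument also preserves the right angles needed at cutvertices.  In
Section~\ref{sec:compositions}, a single lemma then handles series,
parallel and rigid compositions.

The alternative between a path of maximally bent edges and a cut along
which one can bend comes from~\cite[Section~3]{brw16}, where it is
applied to the vertices of a graph without inflexible edges.  Our step
is to apply it to the \emph{ends} of the edges.  Angles and bends then
change by the same rule, and inflexible edges need no special
treatment.  Lemma~\ref{lem:path} is a form of the path independence of
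spirality~\cite{dlv98}.  The angle conditions at cutvertices are
known~\cite{blr16,ddlmo23}, and our flow network is the variant of
Tamassia's used in~\cite{blr16}.  We prove all that we need of these.
Apart from textbook material, we rely only on Facts~\ref{fact:spqr}
and~\ref{fact:tamassia} below.

\section{Preliminaries}
\label{sec:preliminaries}

Components can be drawn independently, so we assume that $G$ is
connected and has an edge.  The \emph{blocks} of $G$ are its maximal
biconnected subgraphs, including the bridges.  An \emph{interval} is a
set of consecutive integers.

\subsection{The Composition of Graphs \& the SPQR-Tree}

An \emph{$st$-graph} is a graph $H$ with two \emph{poles} $s$ and $t$
such that adding a new edge $st$ gives a biconnected planar graph
$H+st$.  Embeddings of $H$ are always required to have both poles on
the outer face.  The boundary of this face consists of two simple paths
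from $s$ to $t$, which may overlap.  The \emph{right boundary} has the
outer face on its right, and the \emph{left boundary} has it on its
left.  We use the SPQR-tree with its S-nodes split into binary ones.

\begin{fact}[\cite{dt96,gm01}]
  \label{fact:spqr}
  Every $st$-graph $H$ with at least two edges is obtained from an
  $st$-graph $K$ with the same poles, its \emph{skeleton}, by replacing
  each edge $e_i=s_it_i$ with a smaller $st$-graph $H_i$, a
  \emph{child}, such that the following holds.
  \begin{compactitem}
  \item $K$ is a path of two edges (\emph{series composition}), or $K$
    is a bundle of parallel edges (\emph{parallel composition}), or
    $K+st$ is triconnected and $K$ has two embeddings (\emph{rigid
      composition}).
  \item The embeddings of $H$ are exactly those obtained by
    substituting arbitrary embeddings of the children into an arbitrary
    embedding of $K$.
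  \end{compactitem}
  A recursive decomposition down to single edges can be computed in
  linear time, and its skeletons have linear total size.
\end{fact}

As degrees are at most~4, each of our skeletons has at most $4!$
embeddings.

\subsection{Orthogonal Representation}

We measure angles in multiples of $90^\circ$.  Every edge of a
connected plane graph has two \emph{ends}, one at each endpoint.  A
\emph{corner} lies between an end and its clockwise successor at the
same vertex.  A \emph{representation} assigns an integer \emph{angle}
$\alpha\ge1$ to each corner and an integer \emph{rotation}
$\rot(uv)=-\rot(vu)$ to each directed edge such that
\begin{compactenum}[(1)]
\item the angles at each vertex sum to~4, and
\item each inner face has rotation~4, and the outer face has
  rotation~$-4$.
\end{compactenum}
To obtain the rotation of a face, walk around it with the face on the
right, and add up the rotations of the edges and a term $2-\alpha$ for
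each corner.  By~(1) and Euler's formula, the rotations of all $f$
faces sum to $4(f-2)$.  Hence \emph{it suffices to check~(2) for all
  faces but one}.

\begin{fact}[Tamassia~\cite{t87}]
  \label{fact:tamassia}
  Every planar orthogonal drawing induces a representation, in which
  $\rot(uv)$ is the number of right bends minus the number of left
  bends from $u$ to $v$.  Conversely, every representation is induced
  by a drawing with exactly $|\rot(uv)|$ bends on each edge $uv$.
\end{fact}

In particular, a representation can be restricted to any connected
subgraph.

\paragraph{Shapes of $st$-Graphs.}

The \emph{turn} of a simple path $\pi$ at an inner vertex is $2$ minus
the total angle on the right of $\pi$.  It is $-1$, $0$ or $1$.  The
rotation $\rot(\pi)$ is the sum of these turns and of the rotations of
the edges of $\pi$.  In a representation of an $st$-graph, the
\emph{width} at a pole is $4$ minus the angle of its unique corner in
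the outer face.  The representation has \emph{shape} $(a,b,r)$ if its
widths at $s$ and $t$ are $a$ and $b$, and its right boundary has
rotation $r$.  Note that $a,b\in\{0,1,2,3\}$.

\begin{lemma}
  \label{lem:path}
  In a representation of shape $(a,b,r)$, every simple path $\pi$ from
  $s$ to $t$ has $\rot(\pi)\ge r$, and the left boundary has rotation
  $r+a+b$.
\end{lemma}
\begin{proof}
  Take a drawing and join $t$ to $s$ by a polygonal curve $\gamma$
  through the outer face.  For every $\pi$, the union $\pi\cup\gamma$
  is a simple polygon.  Its exterior contains the unbounded face of the
  extended drawing, and so lies on the same side of $\gamma$ for all
  $\pi$.  Thus all these polygons have the same total turning.

  Let $x\in[0,a]$ and $y\in[0,b]$ be the angles between $\pi$ and the
  right boundary at $s$ and at $t$, measured away from the outer
  corners.  Replacing the right boundary by $\pi$ lowers the turns of
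  the polygon at $s$ and $t$ by $x$ and $y$.  Hence $\rot(\pi)=r+x+y$.
  For the left boundary we have $x=a$ and $y=b$.
\end{proof}

\subsection{Flow Networks}
\label{sec:flows}

Let $\Tf(m)$ bound the time for a maximum flow computation in a planar
network of size $m$ with multiple sources and sinks; one can take
$\Tf(m)=O(m\log^3m)$~\cite{bkmnw17}.  We make the usual assumptions,
which are implicit in~\cite{blr16}: arithmetic has unit cost,
$\Tf(m)/m$ is non-decreasing, and $\Tf(O(m))=O(\Tf(m))$.

Consider a planar network with integer demands at the nodes and integer
lower and upper bounds on the arcs.  By flow integrality, the values
that feasible integer flows take on a given arc form a possibly empty
interval.  It can be found in $O(\Tf(m))$ time as follows.  Shift the
lower bounds to~0 and model each demand by a pendant source or sink.
One maximum flow then yields a feasible flow.  Two more, between the
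endpoints of the arc in the residual network without this arc, show how
far its value can be raised and lowered.

\section{The General Algorithm}
\label{sec:general}

We first reduce the problem to the blocks of $G$.  Call a cutvertex an
\emph{elbow} if it has degree~2 in each of two blocks.  A
representation of a block, or of a connected subgraph of a block, is
\emph{valid} if $|\rot(e)|\le\flex(e)$ for all its edges and no corner
at an elbow has angle~2.

Suppose that the block--cutvertex tree is rooted at a block.  Every
other block $B$ then has a parent cutvertex $v_B$.  Let $d_B$ be the
degree of $v_B$ in its own parent block.

\begin{lemma}
  \label{lem:blocks}
  $G$ is a yes-instance if and only if, for some choice of the root,
  all blocks have valid representations such that each non-root block
  $B$ has an angle larger than $d_B$ at $v_B$ in its outer face.
\end{lemma}
\begin{proof}
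  Given a drawing of $G$ that respects the flexibilities, choose a root
  with an edge on the outer face, and restrict the drawing to each
  block.  The two blocks at an elbow cannot cross, so each has angles
  $1$ and $3$ there.  For a non-root block $B$, the component of
  $G-v_B$ that meets the root lies in the outer face of $B$, together
  with its edges to $v_B$.  So the outer corner of $B$ at $v_B$ contains
  $d_B$ edges and has an angle larger than $d_B$.

  Conversely, assemble the blocks top-down.  At most one child of a
  cutvertex is not a bridge, and we add that child first.  When we add
  $B$, with outer angle $\beta>d_B$ at $v_B$, the current graph has a
  corner at $v_B$ whose angle $\alpha$ satisfies $\alpha+\beta\ge6$.
  Indeed, if $B$ is a bridge, then $\beta=4$ and at most three edges
  are present at $v_B$.  Otherwise only the parent block is present
  there.  Then either $d_B=1$ and $\alpha=4$, or $d_B=2$, in which case
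  $v_B$ is an elbow and we can take $\alpha=3$.

  Insert $B$ into this corner, and give the two new corners positive
  angles with sum $\alpha+\beta-4$.  Then~(1) holds, and so does~(2),
  because only one face is new.  Finally, apply
  Fact~\ref{fact:tamassia}.
\end{proof}

For an $st$-graph $H$ contained in a block, define its \emph{rotation
  sets} by
\[
  S_{a,b}(H)=\{\,r \mid H \text{ has a valid representation of shape }
  (a,b,r)\,\},
\]
where all embeddings of $H$ are allowed.  We store each of these 16
finite sets as the list of its maximal intervals.  For a single edge
$e$ we have $S_{0,0}=[-\flex(e),\flex(e)]$, and the other sets are
empty.

The algorithm goes through all blocks $B$ and all ordered pairs $(s,t)$
of adjacent vertices of $B$.  It regards $B$ as an $st$-graph and
computes its rotation sets bottom-up along the decomposition of
Fact~\ref{fact:spqr}.  Every vertex on the outer face has a neighbor on
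the outer face.  Hence $B$ has a valid representation if and only if
one of these sets is non-empty.  It has one with an outer angle larger
than $d$ at $v$ if and only if a set with $s=v$ and $a<4-d$ is
non-empty.  With these answers, we test the condition of
Lemma~\ref{lem:blocks} for all roots in $O(n^2)$ total time.  It
remains to compute the rotation sets of a composition from those of its
children.

\section{An FPT-Algorithm for General Graphs}
\label{sec:fpt}

Throughout this section, $H$ is an $st$-graph contained in a block of
$G$, and $k(H)$ is the number of critical edges of $G$ that lie in $H$.
We set $w(v)=1$ if $v$ has degree~4 in $G$, and $w(v)=0$ otherwise.  In
particular, $w(v)=1$ for every elbow.

\subsection{The Rotation Sets of $k$-Critical Instances}
\label{sec:sets}

The following lemma is the heart of the proof.  It says that a strongly
wound graph can be unwound by one step.

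\begin{lemma}
  \label{lem:unwind}
  Let $\lambda=k(H)-(w(s)+w(t))/2$.  If $r\in S_{a,b}(H)$ and
  $r>\lambda$, then $r-1\in S_{a,b}(H)$.
\end{lemma}
\begin{proof}
  Fix a valid representation of shape $(a,b,r)$.  We define a directed
  graph on the ends of $H$ with an arc from $h$ to $h'$ in each of the
  following cases.
  \begin{compactenum}[(i)]
  \item $h$ and $h'$ are the ends of an edge $uv$ at $u$ and at $v$,
    respectively, and $\rot(uv)=-\flex(uv)$.
  \item $h'$ is the clockwise successor of $h$, and the corner between
    them has angle~1.
  \item $h$ and $h'$ are ends at the same vertex $v$, and $w(v)=1$.
  \end{compactenum}
  Let $X$ be the set of ends reachable from the ends at $s$, including
  these ends themselves.

  \smallskip\noindent\emph{$X$ contains no end at $t$.}  Otherwise,
  take a shortest directed path $Q$ from an end at $s$ to an end at
  $t$.  Its arcs of type~(i) form a walk $\pi$ from $s$ to $t$ in $H$,
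  which visits each pole once.  Consider an inner vertex $v$ of $\pi$.
  If $w(v)=1$, then a second visit could be cut short by an arc of
  type~(iii).  If $w(v)=0$, then $v$ has at most three ends, and each
  visit uses at least two of them.  Thus $\pi$ is a simple path.

  The turn of $\pi$ at $v$ is at most $w(v)$.  This is trivial for
  $w(v)=1$.  For $w(v)=0$, the path $Q$ moves clockwise around $v$
  through at most two corners of angle~1.  These make up the left side
  of $\pi$ at $v$, so the turn is at most~0.  Now Lemma~\ref{lem:path}
  gives
  \begin{equation}
    \label{eq:sum}
    r\;\le\;\rot(\pi)\;\le\;
    \sum_{uv\in\pi}\Bigl(\frac{w(u)+w(v)}{2}-\flex(uv)\Bigr)
    -\frac{w(s)+w(t)}{2}\;\le\;\lambda,
    \tag{$*$}
  \end{equation}
  since a summand is at most~1 for a critical edge and at most~0 for
  any other edge.  This contradicts $r>\lambda$.

  \smallskip\noindent\emph{Turning $X$ clockwise by $90^\circ$.}  Let
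  $\chi$ be the indicator function of $X$.  Add $\chi(h')-\chi(h)$ to
  the rotation of each edge directed from its end $h$ to its end $h'$.
  Likewise, add $\chi(h')-\chi(h)$ to the angle of each corner from $h$
  clockwise to $h'$.

  No arc leaves $X$.  So by~(i) no rotation drops below $-\flex(e)$, in
  either direction of $e$.  By~(ii) no angle drops below~1, and
  by~(iii) the angles at elbows are unchanged.  The changes around a
  vertex cancel, so~(1) holds.  When we walk along a face with the face
  on the right, the term for each step from an end $g$ to the next end
  $g'$ changes by $\chi(g')-\chi(g)$, whether the step follows an edge
  or passes a corner.  These changes telescope.  Hence~(2) holds, and
  the rotation of the right boundary changes by $-1$, as $\chi$ is~1 at
  $s$ and~0 at $t$.  Since $\chi$ is constant at each pole, the widths
  are unchanged.  We have obtained a valid representation of shape
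  $(a,b,r-1)$.
\end{proof}

\begin{corollary}
  \label{cor:intervals}
  The set $S_{a,b}(H)$ has at most $k(H)+4$ maximal intervals.  If
  $a\le w(s)$ and $b\le w(t)$, it has at most $k(H)+1$.
\end{corollary}
\begin{proof}
  Suppose there are $q\ge2$ maximal intervals.  By
  Lemma~\ref{lem:unwind}, the last one starts at a value at most
  $\lambda$.  By Lemma~\ref{lem:path}, mirroring a representation
  replaces $r$ with $-(r+a+b)$, so the first interval ends at a value
  at least $-(\lambda+a+b)$.  These two values differ by at least
  $2(q-1)$.  Therefore
  \[
    q-1\;\le\;\lambda+\frac{a+b}{2}
    \;=\;k(H)+\frac{a-w(s)}{2}+\frac{b-w(t)}{2},
  \]
  and both claims follow, as $a,b\le3$.
\end{proof}

\subsection{Computing the Rotation Sets of Compositions}
\label{sec:compositions}

Let $H$ have the skeleton $K$ and the children $H_1,\dots,H_m$, and fix
an embedding of $K$.  The inner faces of $H$ are those of the children
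and those of $K$.  The corners of $H$ at a vertex of $K$ are the inner
corners of the children there and the corners of $K$.  Outer faces need
not be checked in~(2).  Hence a representation of $H$ is the same as a
representation of each child $H_i$, of some shape $(a_i,b_i,r_i)$,
together with an integer angle $\alpha_c\ge1$ for each corner $c$ of
$K$, subject to two conditions.
\begin{compactenum}
\item[(V)] At each vertex of $K$, the angles $\alpha_c$ and the widths
  of the incident children sum to~4.
\item[(F)] Each inner face of $K$ has rotation~4.  Here $e_i$, directed
  from $s_i$ to $t_i$, contributes $r_i$ to the face on its right and,
  by Lemma~\ref{lem:path}, $-(r_i+a_i+b_i)$ to the face on its left.
\end{compactenum}
This representation is valid if and only if those of the children are
valid and $\alpha_c\ne2$ for all corners $c$ at elbows.  In its shape
$(a,b,r)$, the widths are given by the outer corners of $K$ at the
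poles, and $r$ is given by either of the following two equations.
\begin{compactenum}
\item[(B)] With the contributions from~(F), the right boundary of $K$
  has rotation $r$, and the left boundary, traversed from $t$ to $s$,
  has rotation $-(r+a+b)$.
\end{compactenum}
We assign these equations to the two faces of $K+st$ incident to the
new edge $st$.  Note that (V), (F) and (B) depend on the children only
through their shapes.

\begin{lemma}
  \label{lem:composition}
  The rotation sets of $H$ can be computed from those of its $m$
  children in $O(2^{k(H)}\cdot\Tf(m))$ time.
\end{lemma}
\begin{proof}
  Call a vertex of $K$ \emph{special} if it is a pole or the middle
  vertex of a series composition.  Any other vertex $v$ has degree at
  least~3 in $K$, so it is not an elbow.  A child incident to $v$
  either has one edge at $v$ and width~0, or it has two edges at $v$,
  which forces $w(v)=1$ and width~1.  Thus all widths at $v$ are known
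  in advance and are at most $w(v)$.

  We branch over the embeddings of $K$, and over all widths and angles
  at the special vertices that satisfy~(V) and the condition at elbows.
  As there are at most three special vertices, this gives $O(1)$ cases.
  Each case fixes $a$, $b$ and all $a_i$, $b_i$.  Within a case, we
  branch further by choosing for every child one of the $q_i$ maximal
  intervals of $S_{a_i,b_i}(H_i)$; call it $I_i$.  By
  Corollary~\ref{cor:intervals}, we have
  $q_i\le k(H_i)+4\le4\cdot2^{k(H_i)}$ for the at most twelve children
  incident to a special vertex, and $q_i\le k(H_i)+1\le2^{k(H_i)}$ for
  all others.  The children partition the edges of $H$, so each case
  has $N=\prod_i q_i=O(2^{k(H)})$ branches.

  In a branch, the remaining unknowns are $r$, the values $r_i\in I_i$,
  and the angles $\alpha_c\ge1$ at non-special vertices.  Move them to
  the left-hand sides of (V), (F) and (B).  Each unknown then occurs in
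  exactly two equations, with coefficients $+1$ and $-1$.  For
  $\alpha_c$ these belong to the vertex and the face of $c$, for $r_i$
  to the two faces beside $e_i$, and for $r$ to the two faces beside
  $st$.  So the equations express flow conservation in a network with
  one node per equation and one arc per unknown.  All arcs can be given
  finite bounds, since (V) bounds $\alpha_c$ and (B) then bounds $r$.
  The network is the dual of $K+st$ with each non-special vertex joined
  to its incident faces, so it is planar and has size $O(m)$.  By
  Section~\ref{sec:flows}, the attainable values of $r$ form an
  interval, which we find in $O(\Tf(m))$ time.

  The set $S_{a,b}(H)$ is the union of these intervals over all
  branches with widths $a$ and $b$.  We obtain its maximal intervals by
  sorting and merging.  This stays within the time bound, because
  $q_i\log q_i=O(2^{k(H_i)})$ implies
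  $N\log N=\sum_i(q_i\log q_i)\prod_{j\ne i}q_j=O(m\cdot2^{k(H)})$.
\end{proof}

\begin{theorem}[Bläsius, Lehmann \& Rutter~\cite{blr16}]
  \label{thm:main}
  For $k$-critical instances with $n$ vertices, \textsc{FlexDraw} can
  be decided in $O(2^k\cdot n\cdot\Tf(n))$ time.
\end{theorem}
\begin{proof}
  Run the algorithm of Section~\ref{sec:general}.  It considers $O(n)$
  choices of a block and its poles, two for each edge of $G$.  For each
  choice, the skeletons have total size $O(n)$, so
  Lemma~\ref{lem:composition} yields all rotation sets in
  $O(2^k\cdot\Tf(n))$ time.  This dominates the $O(n^2)$ time for
  testing the condition of Lemma~\ref{lem:blocks}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The proof gives slightly more than Theorem~\ref{thm:main}.  Let
$\kappa(H)$ be the sum of $(w(u)+w(v))/2$ over the inflexible edges
$uv$ of $H$.  The sum in~\eqref{eq:sum} is at most $\kappa(H)$, so
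Lemma~\ref{lem:unwind} and Corollary~\ref{cor:intervals} hold with
$\kappa$ in place of $k$.  Since $\kappa$ is additive over the children
and $\lfloor\kappa\rfloor+1\le2^\kappa$, so does
Lemma~\ref{lem:composition}.  The running time is therefore
$O(2^{k_2+k_1/2}\cdot n\cdot\Tf(n))$, where $k_j$ is the number of
inflexible edges with exactly $j$ endpoints of degree~4.

Bläsius, Lehmann and Rutter~\cite{blr16} ask whether their theorem
extends to convex bend costs.  Our argument does not answer this.
Turning a set of ends respects the bound on every edge, but it may
increase the cost of the drawing.

\end{document}
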